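\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\EQ}{\mathrm{EQ}}
\newcommand{\NAE}{\mathrm{NAE}}
\newcommand{\OR}{\mathrm{OR}}
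\newcommand{\EVEN}{\mathrm{EVEN}}
\newcommand{\hol}{\mathsf{Holant}}
\newcommand{\fus}{\mathsf{Fusion}}
\newcommand{\BQP}{\mathsf{BQP}}
\newcommand{\numP}{\#\mathsf{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\avg}{avg}
\setlist[description]{font=\normalfont\itshape}

\title{A dichotomy for quantum computation with Bell measurements, inspired by holant problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A holant instance can be read as a quantum experiment in which vertices are entangled states and edges are Bell measurements. Carried out adaptively, with the outcomes left to chance, such experiments form the model of fusion-based quantum computation.

We classify the power of this model for every finite set of pure multi-qubit states with algebraic amplitudes. The model is classically simulable if the states are products of one- and two-qubit states, products of generalised GHZ states in a common Pauli basis, or stabiliser states in one of four fixed bases. In every other case, Bell measurements alone give universal, noise-tolerant quantum computation, however weak the entanglement. The classification extends to arbitrary sets of pure states, gates and measurements that include teleportation, and it yields a dichotomy for approximating the associated holant problems. No classification of this form holds for maximally entangled measurements in odd dimension.
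\end{abstract}

\section{Introduction}

Holant problems ask for the value of a tensor network built from a fixed set of functions. They grew out of Valiant's holographic algorithms \cite{Val08}, and they include the computation of amplitudes of quantum circuits. Backens \cite{Bac21} used entanglement theory to classify the family $\hol^c$, and observed that the tractable functions are largely the states which quantum theorists already regard as insufficient for quantum computation. The classification of exact evaluation has since been completed: for real Boolean functions by Shao and Cai \cite{SC20}, for complex Boolean functions by Liu, Meng and Wang \cite{LMW26}, and for every finite domain by Zhou \cite{Zho26}.

These results leave open the converse of Backens's observation: do the remaining states actually suffice for quantum computation? A $\numP$-hardness proof does not answer this. It may select an outcome of exponentially small probability, or interpolate between exact values, and an experiment can do neither. Here we answer the question in the physical model that corresponds directly to a holant instance.

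Let $\cF$ be a finite set of non-zero complex-valued functions of Boolean inputs, and identify a function of arity $n$ with a state of $n$ qubits. A classical \emph{controller} may repeatedly do one of two things:
\begin{itemize}[noitemsep]
\item prepare a copy of a state in $\cF$, or
\item \emph{fuse} two existing qubits, i.e.\ measure them destructively in the Bell basis.
\end{itemize}
Its choices may depend on earlier outcomes. There are no gates, no single-qubit measurements and no other states.

\begin{description}[noitemsep]
\item[Name] $\fus(\cF)$
\item[Instance] A controller, given as a Boolean circuit which maps the outcomes so far to the next operation, and a number of steps in unary.
\item[Output] A sample of the \emph{transcript}, i.e.\ the sequence of all outcomes.
\end{description}

This is fusion-based quantum computation \cite{BR05,Bar23} with ideal Bell measurements. Once all qubits have been fused, the probability of a transcript is, up to normalisation, the squared modulus of a holant. The functions involved are those of $\cF$ and the four binary Bell functions; following \cite{SC20}, the problem of evaluating such holants is denoted $\hol^b(\cF)$.

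For example, fusing states of the form $a\ket{000}+b\ket{111}$ only ever produces tensor products of states with two complementary terms, and these are easy to track. Fusing stabiliser states produces stabiliser states. It is less clear what can be done with the $W$ state $\ket{001}+\ket{010}+\ket{100}$, or with a state that is very nearly a product.

Many particular resources for computation by measurement are known \cite{GC99,Nie03,Leu04,VMDB06,Bar23,RV23}. Existing classifications start from a richer supply of operations or reach a weaker conclusion:
\begin{itemize}
\item if all stabiliser operations are free, every pure non-stabiliser state gives universality \cite{Rei09};
\item for commuting two-qubit Hamiltonians \cite{BMZ16} and conjugated Clifford circuits \cite{BFK18}, there are dichotomies between simulability and hardness of sampling, obtained through postselection;
\item if all unary functions are free, the functions obtainable by gadgets have been classified \cite{BG20}.
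\end{itemize}
Our main result assumes no auxiliary states and gives full universality.

\begin{theorem}[Informal statement of Theorem~\ref{thm:main}]
If $\cF$ satisfies one of four explicit conditions, then $\fus(\cF)$ can be simulated classically in polynomial time. In all other cases, $\fus(\cF)$ can simulate any quantum circuit with polynomial overhead, even when the states are slightly noisy.
\end{theorem}

In particular, $\ket{000}+\eta(\ket{001}+\ket{010}+\ket{100})$ is universal for every $\eta\neq0$. The theorem extends to arbitrary pure operations.

\begin{theorem}[Informal statement of Corollary~\ref{cor:operations}]
Any finite set of pure states, gates and measurements on qubits which includes Bell pairs and Bell measurements is either classically simulable or universal.
\end{theorem}

The proof studies the functions that can be approximated by gadgets. We call this set \emph{rigid} if the two-qubit identity is not a limit of entangling operators in it. If it is not rigid, a Lie algebra argument produces Ising interactions of every strength, and these suffice for encoded computation. The main work is to show that every rigid set lies in one of the simulable families. For this we build one of two `copying' gadgets, either for a single qubit or for a pair of qubits in the Bell basis. We then use it to turn any failure of stabiliser structure into an average of phases, whose value rigidity forbids. The argument does not use any of the holant hardness theorems.

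Section~\ref{s:prelim} gives the definitions, and Section~\ref{s:known} lists the results we use. In Section~\ref{s:ising} we show that non-rigidity gives universality. Rigid sets are classified in Section~\ref{s:rigid}. Section~\ref{s:dichotomy} contains the dichotomy and its consequences, and explains why it is special to qubits.

\section{Preliminaries}\label{s:prelim}

\subsection{Functions, states and operators}

We identify $f:\{0,1\}^n\to\CC$ with the vector $\sum_x f(x)\ket{x}$. A binary function is also a $2\times 2$ matrix. A function of arity $2k$ is also an operator on $k$ qubits, with rows indexed by the first $k$ arguments. More generally, the \emph{flattening} of $f$ at a set of arguments is the matrix whose rows are indexed by those arguments. A function is \emph{decomposable} if it is a tensor product of two functions on non-empty disjoint sets of arguments. We write $M\circ f:=M^{\otimes n}f$ for a holographic transformation, $\ang{\cF}$ for the closure of $\cF$ under tensor products and permutations of arguments, and $\doteq$ for equality up to a non-zero factor.

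Let $I,X,Y,Z$ be the Pauli matrices, and set
\[
\eps:=ZX=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad T:=\begin{pmatrix}1&0\\0&e^{i\pi/4}\end{pmatrix}.
\]
The \emph{Bell functions} are $I=\EQ_2$, $X$, $Z$ and $\eps$. After normalisation they form the real orthonormal \emph{Bell basis} $\beta_0,\dots,\beta_3$, where $\beta_0\doteq\EQ_2$. A \emph{Pauli string} is a tensor product of these four matrices. Every Pauli string is symmetric or antisymmetric, and the Pauli strings form a basis of the operators. For any $2\times2$ matrix $M$,
\begin{equation}\label{eq:eps}
M\eps M^T=(\det M)\,\eps\qquad\text{and}\qquad \adj M=\eps M^T\eps^T .
\end{equation}
A \emph{Clifford matrix} is a $2\times2$ unitary that permutes $\pm X,\pm Y,\pm Z$ by conjugation. Modulo scalars, the Clifford matrices form a group isomorphic to $S_4$, which is the normaliser of the Pauli group in $\mathrm{PGL}_2(\CC)$. By \eqref{eq:eps}, a Clifford transformation $C\otimes C$ permutes the Bell basis up to phases.

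We use three families, in the notation of \cite{Bac21}; each includes the zero functions.
\begin{itemize}[noitemsep]
\item $\cT$ is the set of unary and binary functions.
\item $\cE$ is the set of functions supported on at most two complementary inputs.
\item $\cA$ is the set of \emph{affine} functions. These are supported on an affine subspace of $\FF_2^n$, on which they equal $c\cdot i^{\sum_j a_jx_j+2\sum_{j<k}b_{jk}x_jx_k}$ for some integers $a_j,b_{jk}$.
\end{itemize}
The non-zero affine functions are exactly the multiples of stabiliser states \cite{DD03}. The invertible binary ones are the multiples of Clifford matrices.

\begin{definition}\label{def:exceptional}
A set of functions $\cF$ is \emph{exceptional} if
\begin{itemize}[noitemsep]
\item $\cF\subseteq\ang{\cT}$, or
\item $\cF\subseteq\ang{C\circ\cE}$ for some Clifford matrix $C$, or
\item $\cF\subseteq\cA$, or
\item $\cF\subseteq CT\circ\cA$ for some Clifford matrix $C$.
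\end{itemize}
\end{definition}

The second and fourth conditions each describe three families, one for each Pauli axis.

\subsection{Bell clones}

To \emph{join} two arguments of a function is to identify them and sum over their common value. A \emph{gadget} is built by tensor products, permutations of arguments and joins. Products, transposes and partial traces of operators are all gadgets. The following is a variant of the holant clones of \cite{BG20}.

\begin{definition}
A \emph{Bell clone} is a set of functions which contains the Bell functions and is closed under gadgets, scalar multiples, limits, and taking tensor factors of non-zero functions. We write $\cC(\cF)$ for the smallest Bell clone containing $\cF$. A Bell clone $\cC$ is \emph{rigid} if the identity on two qubits is not a limit of operators in $\cC$ that are not of the form $g\otimes h$.
\end{definition}

By \eqref{eq:eps}, a Bell clone is closed under taking the adjugate on any one qubit of an operator. In particular, it contains the inverse of each of its invertible binary functions.

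\begin{lemma}\label{lem:frame}
Let $\cC$ be a Bell clone, and let $M$ be an invertible matrix such that $M\sigma M^{-1}\in\cC$ for all Pauli matrices $\sigma$. Then $M^{-1}\circ\cC$ is a Bell clone. It contains a $k$-qubit operator $G$ if and only if $M^{\otimes k}G(M^{-1})^{\otimes k}\in\cC$. Hence it is rigid if and only if $\cC$ is.
\end{lemma}
\begin{proof}
By \eqref{eq:eps}, we have $M\circ(G\eps^{\otimes k})\doteq M^{\otimes k}G(M^{-1})^{\otimes k}\eps^{\otimes k}$. So $M^{-1}\circ\cC$ contains each $\sigma\eps$, and therefore the Bell functions. Also by \eqref{eq:eps}, it is closed under joining two arguments through $\eps$. An ordinary join can be made from two such joins and a copy of $\EQ_2$. The other closure properties are immediate. Finally, a Bell clone contains $G$ if and only if it contains $G\eps^{\otimes k}$.
\end{proof}

\subsection{Preparing states by fusion}

Every qubit in a fusion computation is eventually fused or ignored, and a Pauli gate applied before a fusion merely permutes its outcomes. The controller can therefore simulate Pauli gates exactly, and we treat them as available.

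Call a non-zero function $f$ \emph{preparable} if, for every $\delta>0$, there is a finite procedure of the following kind. It uses preparations from $\cF$, fusions, Pauli gates and discarding. It reports success with positive probability, and in that case its output is within trace distance $\delta$ of the normalised state $f$.

\begin{lemma}\label{lem:prepare}
Every non-zero function in $\cC(\cF)$ is a tensor product of Bell functions and a preparable function.
\end{lemma}
\begin{proof}
We check that the functions of this form, together with the zero functions, make up a Bell clone. Tensor products and permutations are clear. Joining a Bell function to a preparable function applies a Pauli gate, and joins among Bell functions give Bell functions or scalars. A join within the preparable part is one outcome of a fusion. If its result is non-zero, this outcome has positive probability, and the resulting state depends continuously on the input. Tensor factors are obtained by discarding qubits. For limits, pass to a subsequence in which the positions and types of the Bell factors are constant.
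\end{proof}

\section{Known results}\label{s:known}

\subsection{Results about counting and Boolean relations}

\begin{theorem}[\cite{CLX14}; see also {\cite[Section~3]{Bac21}}]\label{thm:easy}
Holant problems with finitely many algebraic-valued functions can be solved exactly in polynomial time if the functions all lie in $\ang{\cT}$, all lie in $\ang{\cE}$, or all lie in $\cA$.
\end{theorem}

Let $\OR$ be the relation $x\vee y$, let $\NAE$ be the ternary not-all-equal relation, and let $\EVEN$ be the relation $x+y+z+w=0$ over $\FF_2$. The next statement lists the part of Post's lattice that contains disequality.

\begin{theorem}[\cite{Post41,BRSV05}]\label{thm:post}
Let $\mathcal{R}$ be a set of Boolean relations which contains equality and disequality, and is closed under conjunction and existential quantification. Suppose $\mathcal{R}$ contains neither $\OR$ nor $\NAE$. Then every non-empty relation in $\mathcal{R}$ is an affine subspace. If moreover $\EVEN\notin\mathcal{R}$, then every relation in $\mathcal{R}$ is a conjunction of equalities, disequalities and constraints fixing a variable.
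\end{theorem}

The following lemma is the algebraic content of a standard interpolation argument (see e.g.\ \cite[Section~2.2]{Zho26}). We use it only to derive structure, never as a step in a computation. Here and below, $1/h$ is defined to be zero outside $\supp(h)$.

\begin{lemma}\label{lem:powers}
Let $h$ be a complex-valued function on a finite set. The Zariski closure of the pointwise powers $\{h^k\mid k\geq1\}$ contains $|h|$, $1/h$ and the indicator function of $\supp(h)$.
\end{lemma}
\begin{proof}
Each of these arises by applying a homomorphism $\CC^\times\to\CC^\times$ to the non-zero values of $h$. Suppose a polynomial vanishes on all $h^k$, and group its monomials by their value at $h$. By the Vandermonde determinant, the coefficients in each group with non-zero value sum to zero. The homomorphism preserves equality between values of monomials, so the polynomial also vanishes on the new function.
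\end{proof}

\subsection{Results from quantum theory}

\begin{theorem}[\cite{HS00}]\label{thm:ame}
No pure state of four qubits has all its two-qubit marginals maximally mixed.
\end{theorem}

A \emph{real circuit} consists of preparations of $\ket0$, the gates $X$, Hadamard, controlled-NOT and Toffoli, discarding, and final measurements in the computational basis. Real circuits are universal for quantum computation \cite{Shi03,Aha03}.

\begin{theorem}[Threshold theorem \cite{AB08}]\label{thm:threshold}
There is a constant $\eta>0$ with the following property. Given a real circuit of size $t$ and $\delta>0$, one can construct in time polynomial in $t$ and $\log(1/\delta)$ another real circuit, together with a polynomial-time decoding of its output. The decoded output is within total variation distance $\delta$ of the original output, even if each operation is replaced by an arbitrary channel on the same qubits that is within $\eta$ of it in diamond norm.
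\end{theorem}

\begin{rem}
The gate set used for CSS codes in \cite{AB08} also lists the phase gate. That gate is needed only to implement its own encoded version, so it does not occur when the original circuit is real.
\end{rem}

\section{Ising gates and universal computation}\label{s:ising}

For $\sigma\in\{X,Y,Z\}$, define the \emph{Ising gate}
\[
J_\sigma(s):=\tfrac12(I\otimes I+\sigma\otimes\sigma)+\tfrac s2(I\otimes I-\sigma\otimes\sigma).
\]
We write $J(s):=J_Z(s)$. This is the diagonal operator with weight $1$ if $x=y$ and weight $s$ if $x\neq y$. The projector $\Pi:=J(0)$ is, as a function, the equality $\EQ_4$.

\subsection{Realising Ising gates}

\begin{lemma}\label{lem:all-ising}
If a Bell clone $\cC$ contains $J_\sigma(s_0)$ for some $s_0\notin\{0,\pm1,\pm i\}$, then it contains $J_\sigma(s)$ for all real $s$. In particular, $\cC$ is not rigid.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:frame} with a Clifford matrix, assume $\sigma=Z$. The set $S:=\{s\mid J(s)\in\cC\}$ is closed under limits and products. Pauli gates show that it is also closed under $s\mapsto-s$ and, for $s\neq0$, under $s\mapsto1/s$.

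Apply $J(s)$ to each consecutive pair in a chain of $m+1$ qubits, and trace out the inner qubits. The result is diagonal, with weights
\begin{equation}\label{eq:chain}
\tfrac12\big((1+s)^m+(1-s)^m\big)\ \text{ if }x=y,\qquad \tfrac12\big((1+s)^m-(1-s)^m\big)\ \text{ if }x\neq y.
\end{equation}
If $|s_0|=1$, then $m=2$ gives $1/\operatorname{Re}s_0\in S$. So in every case $S$ contains some $s$ with $0<|s|<1$. Choose powers $s_j\to0$ of $s$ with $s_j/|s_j|\to1$. For $\tau>0$, apply \eqref{eq:chain} to $s_j$ with $m=\lfloor\tau/|s_j|\rfloor$. The weights converge to $\cosh\tau$ and $\sinh\tau$. Hence $(0,1)\subseteq S$, and the closure properties give $\mathbb{R}\subseteq S$.

Finally, $J(s)$ is not a product for $s\neq\pm1$, and it tends to the identity as $s\to1$.
\end{proof}

The next proof follows that of the closed subgroup theorem. Inverses are supplied by averaging over Pauli operators, an idea also used in \cite{SCHL16}.

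\begin{lemma}\label{lem:lie}
If a Bell clone $\cC$ is not rigid, there is $\sigma\in\{X,Y,Z\}$ such that $J_\sigma(s)\in\cC$ for all real $s$.
\end{lemma}
\begin{proof}
Let $\fh$ be the set of $4\times4$ matrices $L$ such that $e^{tL}\in\cC$ for all $t\geq0$. It contains all scalar matrices, and it is closed under non-negative scaling, under sums (by the Lie product formula), and under conjugation by Pauli strings. The sum of $PLP^{-1}$ over all sixteen Pauli strings $P$ is a scalar matrix, so $L\in\fh$ implies $-L\in\fh$. Thus $\fh$ is a real vector space. The component of $L$ along any Pauli string is a signed average of the $PLP^{-1}$, so it also lies in $\fh$.

Suppose that no element of $\fh$ has a component along $\sigma\otimes\sigma'$ with $\sigma,\sigma'\in\{X,Y,Z\}$. Then $e^L$ is a product for every $L\in\fh$. Let $G_k\to I$ be non-product operators in $\cC$, and fix a real complement $\mathfrak m$ of $\fh$. For large $k$ we can write $G_k=e^{a_k}e^{b_k}$ with $a_k\in\fh$, $0\neq b_k\in\mathfrak m$ and $b_k\to0$. Then $e^{b_k}=e^{-a_k}G_k\in\cC$. Along a subsequence, $b_k/\|b_k\|$ converges to a unit vector $b\in\mathfrak m$. The powers $(e^{b_k})^{\lfloor t/\|b_k\|\rfloor}$ then converge to $e^{tb}$, so $b\in\fh$. This is a contradiction.

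Hence there are $\sigma,\sigma'\in\{X,Y,Z\}$ and $z\neq0$ such that $e^{tz\,\sigma\otimes\sigma'}\in\cC$ for all real $t$. Apply this operator to qubits $1,3$ and to qubits $2,3$, and trace out qubit $3$. The result is
\[
2\cosh\big(tz(\sigma\otimes I+I\otimes\sigma)\big)\doteq J_\sigma\big(1/\cosh(2tz)\big).
\]
For small $t\neq0$, Lemma~\ref{lem:all-ising} applies.
\end{proof}

\subsection{From Ising gates to quantum circuits}

We encode one logical qubit in a block of four. For $\phi:\{0,1\}^m\to\mathbb{R}$, define
\[
\widehat\phi:=\sum_{p,q\in\FF_2^m}\phi(p+q)\bigotimes_{j=1}^m\ket{p_jp_jq_jq_j}.
\]

\begin{lemma}\label{lem:encoded}
If a Bell clone contains $J(s)$ for all real $s$, then it contains $\widehat\phi$ for every real $\phi$.
\end{lemma}
\begin{proof}
Up to the order of its arguments, $\widehat\phi$ is the diagonal operator with entries $\phi(p+q)$. The entry functions of diagonal operators in the clone are closed under products, limits, negating a variable and summing out a variable. Three copies of $J(2)$ on a triangle give weight $1$ if the three variables agree and $4$ otherwise. Normalised powers of this function converge to $\NAE$.

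Introduce a reference variable $r$, and let each variable $x$ represent the bit $x+r$. The constraint
\[
\NAE(\bar z,x,r)\,\NAE(\bar z,y,r)\,\NAE(\bar x,\bar y,z)
\]
holds exactly when $z$ represents the conjunction of the bits represented by $x$ and $y$. So any Boolean circuit can be simulated, with uniquely determined auxiliary variables. For each $v\in\FF_2^m$, let $z_v$ represent the truth value of `$p+q=v$', which is unaffected by flipping all of $p$ and $q$. Apply $J(\phi(v))$ to $z_v$ and $r$. Summing out the auxiliary variables and $r$ leaves $2\phi(p+q)$.
\end{proof}

\begin{proposition}\label{prop:universal}
Let $\cF$ be finite, and suppose $\cC(\cF)$ is not rigid. Then, for any real circuit of size $t$ and any $\delta>0$, a fusion computation over $\cF$ of size polynomial in $t$ and $\log(1/\delta)$ reproduces the output of the circuit to within total variation distance $\delta$. Its controller can be constructed in polynomial time.

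There is a constant $\delta_\cF>0$ such that this remains true when each copy of a state in $\cF$ is independently replaced by any mixed state within trace distance $\delta_\cF$ of it.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:lie} gives all real Ising gates along some Pauli axis. A common Clifford transformation of the states only relabels fusion outcomes, so assume the axis is $Z$. The function $\EQ_4\in\cC(\cF)$ has no Bell factor, so it is preparable by Lemma~\ref{lem:prepare}. Fusing two of its qubits prepares a Bell pair. Thus all non-zero functions in $\cC(\cF)$ are preparable, including the $\widehat\phi$ of Lemma~\ref{lem:encoded}.

\emph{Logical fusions.} Let $U$ be the circuit of controlled-NOT gates
\[
(x_1,x_2,x_3,x_4)\mapsto(x_2+x_3,\;x_1+x_2,\;x_3+x_4,\;x_1).
\]
Applied to every block, it maps $\widehat\phi$ to $\phi$ on the first qubits, tensored with a fixed state of the others. As $U$ is real and permutes the Pauli strings up to sign, $U\otimes U$ permutes the products of four Bell states up to sign. So fusing two blocks qubit by qubit is, after relabelling outcomes, the same measurement as applying $U$ to both blocks and then fusing them qubit by qubit.

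Define the logical qubit of a block to be its first qubit after $U$, and ignore the other three qubits and their outcomes. We then have exact fusions and exact Pauli gates on logical qubits, whether or not the blocks lie in the code space. Moreover, any fixed real state of logical qubits can be prepared to any fixed accuracy, with constant probability of success.

\emph{Logical gates.} We use gate teleportation \cite{GC99}. The state $\ket0$ is prepared directly. To measure a qubit in the computational basis, fuse it with $\ket0$ and read off the value of $Z\otimes Z$. To apply a real gate $G$, prepare $G$ as a state and fuse the input qubits with its input half. This applies $GP=(GPG^{-1})G$ for a known Pauli string $P$. For the Hadamard and controlled-NOT gates, $GPG^{-1}$ is a Pauli string up to sign and is undone for free. For the Toffoli gate, it is one of finitely many real Clifford operators, and it is undone by one further teleportation followed by a Pauli string.

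Each operation therefore consumes at most two states from a fixed finite list. Fix preparation procedures for this list that are accurate enough for every operation to be within $\eta/2$ of the ideal one in diamond norm. By continuity, they remain accurate to within $\eta$, with success probability bounded below, under sufficiently small noise on $\cF$. Now run the fault-tolerant circuit of Theorem~\ref{thm:threshold}, repeating each preparation until it succeeds and only then using it. Allowing $O(\log(t'/\delta))$ attempts per preparation, where $t'$ is the size of that circuit, adds an error of at most $\delta/2$.
\end{proof}

\section{Rigid Bell clones}\label{s:rigid}

This section shows that every rigid Bell clone is exceptional. We first treat clones containing $\EQ_4$. We then show that a certain gadget of rank two yields $\EQ_4$ after a holographic transformation. Finally, we treat the clones that have no such gadget.

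For a Bell clone $\cC$, let $\cZ$ denote its Zariski closure, taken separately in each arity. Gadgets are polynomial maps, so $\cZ$ is closed under gadgets and scalar multiples.

\subsection{Clones containing the equality of arity 4}

The families in the following proposition also appear in the dichotomy for $\#\mathsf{CSP}_2^c$ \cite{CLX18}. We need a statement about gadgets rather than reductions, and we cannot assume pinning functions.

\begin{proposition}\label{prop:eq4}
If a rigid Bell clone $\cC$ contains $\Pi$, then $\cC\subseteq\ang{\cE}$, $\cC\subseteq\cA$, or $\cC\subseteq T\circ\cA$.
\end{proposition}
\begin{proof}
Let $\cD$ be the set of functions $h$ for which the diagonal operator with entries $h$ lies in $\cZ$. Chains of $\EQ_4$ give all equalities of even arity, so we have the following rule.
\begin{quote}
$(*)$ Form a product of functions from $\cZ$ and $\cD$, applied to variables or negated variables, such that each variable occurs an even number of times among the factors from $\cZ$. Sum out any of the variables. The result lies in $\cD$.
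\end{quote}
By Lemma~\ref{lem:powers}, $\cD$ is closed under $h\mapsto|h|$, under $h\mapsto1/h$, and under taking supports. If $f\in\cZ$, then $f^2\in\cD$, so $1/f=f\cdot(1/f^2)\in\cZ$.

We claim that
\begin{equation}\label{eq:tame}
J(s)\in\cZ\quad\Longrightarrow\quad|s|\in\{0,1\}.
\end{equation}
Given a two-qubit operator $G\in\cC$, two copies of $\Pi$ extract its diagonal $g(x,y)$. The product $g(x,y)g(\bar x,\bar y)$ has weight $p=g(0,0)g(1,1)$ if $x=y$, and weight $q=g(0,1)g(1,0)$ otherwise. By rigidity and Lemma~\ref{lem:all-ising}, $pq(p^4-q^4)=0$. This is a polynomial identity in $G$, so it holds throughout $\cZ$. For $G=J(s)$ it reads $s^2(1-s^8)=0$, which proves \eqref{eq:tame}.

The relations whose indicator functions lie in $\cD$ include equality, disequality and the supports of all $f\in\cZ$. They are closed under conjunction and existential quantification. Now $\sum_z\NAE(x,y,z)$ is $J(2)$. Likewise, $g(x,y)=\sum_z\OR(x,z)\OR(z,y)$ satisfies $g(x,y)g(\bar x,\bar y)\doteq J(1/2)$. Both contradict \eqref{eq:tame}, so Theorem~\ref{thm:post} applies and all supports are affine.

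\textbf{Case 1}: $\EVEN\notin\cD$. Let $f\in\cC$ be non-zero. On its support, each argument is either constant or a literal of one of a set of free variables. Let $\phi$ be the resulting nowhere-zero function of the free variables. If $\phi$ is a product of unary functions, then $f\in\ang{\cE}$. Otherwise, after reordering the free variables,
\[
\kappa(w):=\frac{\phi(0,0,w)\,\phi(1,1,w)}{\phi(0,1,w)\,\phi(1,0,w)}
\]
is not identically $1$. By $(*)$, the function
\[
Q:=\frac{\phi(a,b,w)\,\phi(a',b',w)}{\phi(a,b',w)\,\phi(a',b,w)}=\kappa(w)^{(a-a')(b-b')}
\]
is in $\cD$; here each constant argument of $f$ receives its own variable, which is shared by the four factors and summed out. Summing $Q$ over $a,a',w$ gives a multiple of $J(s)$, where
\[
s=\avg_w\tfrac14\big(2+\kappa(w)+\kappa(w)^{-1}\big).
\]
Apply the same construction to $|Q|$. It gives a value $s\geq1$, so \eqref{eq:tame} forces $|\kappa|\equiv1$. For $Q$ itself we then have $0\leq s<1$, so $s=0$ and $\kappa\equiv-1$. Thus $(-1)^{(a+a')(b+b')}\in\cD$. But
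\[
\sum_{a,a'}(-1)^{(a+a')(b+b')}(-1)^{(a+a')(c+c')}=4\,\EVEN(b,b',c,c'),
\]
contrary to the assumption of this case. Hence $\cC\subseteq\ang{\cE}$.

\textbf{Case 2}: $\EVEN\in\cD$. A \emph{cube} consists of a function $f\in\cC$, a point $x\in\supp(f)$, and three vectors $d_1,d_2,d_3$, not necessarily distinct, in the linear space parallel to $\supp(f)$. Its \emph{derivative} is
\[
\Delta:=\prod_{K\subseteq\{1,2,3\}}f\Big(x+\sum_{k\in K}d_k\Big)^{(-1)^{|K|}}.
\]
Its \emph{parity} is the parity of the number of coordinates in which $d_1,d_2,d_3$ are all $1$. We claim that an even cube has derivative $1$, and that the derivatives of any two odd cubes have product $1$.

Take variables $r,a_1,a_2,a_3$, and write $t_k:=a_k+r$. Each of the eight forms $r+\sum_{k\in K}t_k$ is one of these variables or a sum of three of them, so $\EVEN$ provides a variable for each form. With $\mathbf 1$ denoting the all-ones vector, consider
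\[
R:=\prod_{K\subseteq\{1,2,3\}}f\Big(x+r\mathbf 1+\sum_{k\in K}t_kd_k\Big)^{(-1)^{|K|}}.
\]
In a coordinate where some $d_k$ is $0$, the factors for $K$ and for $K\triangle\{k\}$ use the same variable. In a coordinate where all $d_k$ are $1$, each of the eight variables is used once. By $(*)$, $R\in\cD$ for an even cube. Similarly, the product of the functions $R$ for two odd cubes is in $\cD$.

In either situation, the function obtained has the form $R'=m_r\,\kappa_r^{\,t_1t_2t_3}$. Here $m_0=1$, $m_1\in\{0,1\}$ and $\kappa_r\neq0$, and $\kappa_0$ is the quantity we claim equals $1$. Multiply $R'$ by $\EVEN(y,z,a_1,r)$ and sum over $r,a_1,a_2,a_3$. This gives a multiple of $J(s)$ on $y,z$, where
\[
s=\avg_{r:\,m_r=1}\tfrac14(3+\kappa_r).
\]
Applying this to $|R'|$ and $1/|R'|$, we find from \eqref{eq:tame} that $|\kappa_r|$ and $|\kappa_r|^{-1}$ both have average $1$. Hence $|\kappa_r|=1$ for each $r$ in the average. For $R'$ itself we then have $\operatorname{Re}s\geq1/2$, so $|s|=1$. By the triangle inequality, $\kappa_0=1$. This proves the claim.

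It follows that all odd cubes, for all functions in $\cC$, have the same derivative, which is $1$ or $-1$. Applying $T^{-1}$ to one argument $x_j$ multiplies a derivative by $-1$ if $d_1,d_2,d_3$ are all $1$ in coordinate $j$, and leaves it unchanged otherwise. So either in $\cC$ or in $T^{-1}\circ\cC$, all derivatives equal $1$.

Finally, let $f$ be a function with affine support whose derivatives all equal $1$. Use some of its arguments as coordinates on the support, obtaining $\phi:\FF_2^m\to\CC^\times$, and scale so that $\phi(0)=1$. The ratio $B(d,e):=\phi(y)\phi(y+d+e)/(\phi(y+d)\phi(y+e))$ is independent of $y$. It is therefore multiplicative in $d$ and in $e$, with values $\pm1$. For the unit vectors $e_j$ we get $\phi(e_j)^{-2}=B(e_j,e_j)=\pm1$, and
\[
\phi(y)=\prod_j\phi(e_j)^{y_j}\prod_{j<k}B(e_j,e_k)^{y_jy_k}.
\]
Thus $f\in\cA$.
\end{proof}

\subsection{Pencils}

For binary functions $\gamma$ and $\gamma'$, write
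\[
(\gamma\wedge\gamma')(x_1,x_2,x_3,x_4):=\gamma(x_1,x_2)\gamma'(x_3,x_4)-\gamma'(x_1,x_2)\gamma(x_3,x_4).
\]
We call $\gamma\wedge\gamma'$ a \emph{pencil} if $\gamma$ and $\gamma'$ span a plane that contains an invertible matrix. Up to scaling, the pencil depends only on this plane. The determinant is a non-zero quadratic form on the plane, so the plane contains either two lines of singular matrices or exactly one. These two cases correspond to the GHZ and $W$ classes of three-qubit entanglement. The triangle gadget that converts the second into the first is adapted from \cite{Bac21}.

\begin{lemma}\label{lem:pencil}
If a Bell clone $\cC$ contains a pencil, then there is an invertible matrix $M$ such that $M^{-1}\circ\cC$ is a Bell clone containing $\Pi$. It is rigid if $\cC$ is.
\end{lemma}
\begin{proof}
Let $B\in\cC$ be a pencil with plane $L$.

\textbf{Step 1}: \emph{We may assume $L$ has two singular lines.} Suppose it has only one, spanned by $uv^T$. Joining the last two arguments of $B$ to the Bell functions gives elements of $\cC$ that span $L$. One of these, say $\gamma$, is invertible. The determinant of $\gamma+\tau uv^T$ does not depend on $\tau$, so $v^T\gamma^{-1}u=0$, and $N:=uv^T\gamma^{-1}$ is nilpotent.

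Another of the spanning elements is a multiple either of $uv^T$ or of $\gamma+\tau uv^T$ with $\tau\neq0$. In the second case, $(I+\tau N)^k/k\to\tau N$ lies in $\cC$. Either way, $\cC$ contains a matrix of rank one, and hence a non-zero unary function. The Pauli images of that function span $\CC^2$, so some unary $w\in\cC$ has $v^Tw\neq0$.

Join $w$ to the last argument of $B\doteq\gamma\wedge uv^T$, and multiply the matrix on the first two arguments by $\gamma^{-1}$ from the right. This gives the matrix-valued function
\[
h(x)=a(x)I+b(x)N,\qquad a=(v^Tw)\,u,\quad b=-\gamma w .
\]
The vectors $a$ and $b$ are independent, since $v^T\gamma^{-1}$ annihilates $a$ but not $b$. As $N$ is non-zero and traceless, some $\sigma\in\{X,Y,Z\}$ has $\mu:=\tr(N\sigma)\neq0$. Using $N^2=0$ and $\sigma^2=I$, the ternary gadget $\tr\big(h(x)\sigma h(y)\sigma h(z)\sigma\big)$ equals
\[
\mu(b\otimes a\otimes a+a\otimes b\otimes a+a\otimes a\otimes b)+\mu^3b^{\otimes3}=\tfrac12\big(p^{\otimes3}-q^{\otimes3}\big),
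\]
where $p=a+\mu b$ and $q=a-\mu b$. Joining two copies through $\eps$ on their last arguments gives a non-zero multiple of $pp^T\wedge qq^T$. This is a pencil with two singular lines.

\textbf{Step 2}: \emph{Realising $\Pi$.} We now have $B\doteq u_0v_0^T\wedge u_1v_1^T$, where $u_0,u_1$ and $v_0,v_1$ are bases. Take two copies of $B$, and join their second arguments through $\eps$, and likewise their fourth arguments. Up to a non-zero factor and the order of the arguments, this leaves
\[
u_0\otimes u_0\otimes u_1\otimes u_1+u_1\otimes u_1\otimes u_0\otimes u_0 .
\]
Applying $\eps$ to the last two arguments gives a multiple of the operator $P_0\otimes P_0+P_1\otimes P_1$, where $P_0$ and $P_1$ are the coordinate projections for the basis $u_0,u_1$.

\textbf{Step 3}: \emph{Realising the Pauli matrices.} We have $\adj P_0=P_1$ and $\adj P_1=P_0$. So for any binary $g\in\cC$, both $P_0gP_0+P_1gP_1$ and $P_0gP_1+P_1gP_0$ are gadgets over $\cC$. These are the diagonal and off-diagonal parts of $g$ in the basis $u_0,u_1$.

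Since $X,Y,Z$ span the traceless matrices, one of them has a non-zero diagonal part, which is a multiple of $P_0-P_1$. No two of $X,Y,Z$ share an eigenvector, so one of them has neither $u_0$ nor $u_1$ as an eigenvector. Both of its off-diagonal entries are non-zero, and we rescale $u_1$ to make them equal. With $M$ the matrix whose columns are $u_0$ and $u_1$, we obtain $MZM^{-1},MXM^{-1}\in\cC$. The result follows from Lemma~\ref{lem:frame}.
\end{proof}

\begin{proposition}\label{prop:pencil}
A rigid Bell clone that contains a pencil is exceptional.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:pencil} and Proposition~\ref{prop:eq4}, the clone is contained in $\ang{M\circ\cE}$ or in $M\circ\cA$ for some invertible $M$. It contains $\sigma\eps$ for each Pauli matrix $\sigma$, and $M^{-1}\circ(\sigma\eps)\doteq M^{-1}\sigma M\eps$.

In the first case, every $M^{-1}\sigma M$ is diagonal or antidiagonal. So the Pauli matrices permute the two lines spanned by the columns of $M$, and these must be the eigenlines of $X$, $Y$ or $Z$. Hence $M\circ\cE=C\circ\cE$ for a Clifford matrix $C$.

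In the second case, work modulo scalars, and let $V$ be the Pauli group. Then $M^{-1}VM$ is a Klein four-subgroup of the Clifford group $S_4$. There are two conjugacy classes of such subgroups, represented by $V$ and $T^{-1}VT$. Since the normaliser of $V$ is the Clifford group, $M$ is either Clifford or of the form $CTC'$ with $C$ and $C'$ Clifford. Finally, $C'\circ\cA=\cA$ for every Clifford matrix $C'$.
\end{proof}

\subsection{Clones without pencils}

Throughout this subsection, $\cC$ is a rigid Bell clone which contains no pencil and is not contained in $\ang{\cT}$. Let $f\in\cC\setminus\ang{\cT}$ have minimum arity $n$. Since $\cC$ is closed under taking factors, $f$ is not decomposable.

It can happen that $n>4$: real functions of arities 6 and 8 whose Bell contractions are all products of Bell functions were a central difficulty in \cite{SC20}. Like that paper and \cite{CFS20}, we work with two copies of a function joined along most of their arguments. We do not need to list the possible functions $f$.

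\begin{lemma}\label{lem:rank}
If a non-zero $g\in\cC$ has no unary factor, then its flattening at any two arguments has rank $1$ or $4$. In particular, all such flattenings of $f$ have rank $4$, and $n\geq4$.
\end{lemma}
\begin{proof}
Let $A$ be the flattening, and let $L$ be its column space, viewed as a space of $2\times2$ matrices. As $P$ ranges over the antisymmetric Pauli strings, the gadgets $APA^T$ span $\Lambda^2L$. If $\dim L\in\{2,3\}$, each non-zero one has the form $\gamma\wedge\gamma'$. There are no pencils, so its plane consists of singular matrices, and is therefore $u\otimes\CC^2$ or $\CC^2\otimes u$ for some $u$.

If $\dim L=2$, this gives a unary factor of $g$. If $\dim L=3$, then $L$ contains at most one plane of each of the two types, and two elements cannot span $\Lambda^2L$.
\end{proof}

\begin{lemma}\label{lem:no-unary}
Every non-zero function in $\cC$ has even arity, and every binary function in $\cC$ is a multiple of a unitary matrix.
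\end{lemma}
\begin{proof}
Suppose $\cC$ contains a non-zero unary function $u$. Write $f=f_1\otimes e_1+f_2\otimes e_2$, where $e_1,e_2$ is a basis for the last argument with $u^Te_1=1$ and $u^Te_2=0$. Then $f_1\in\cC$, so $f_1\in\ang{\cT}$ by minimality. By Lemma~\ref{lem:rank} applied to arguments $j$ and $n$, the flattening of $f_1$ at each single argument $j$ has rank $2$. After reordering, we thus have $f_1=\gamma\otimes\rho$, where $\gamma$ is an invertible binary function on the first two arguments.

Let $A$ and $A_2$ be the flattenings of $f$ and $f_2$ at those two arguments. For each symmetric Pauli string $Q$ on arguments $3,\dots,n-1$,
\[
A(Q\otimes\eps)A^T\doteq\gamma\wedge(A_2Q\rho).
\]
This is not a pencil, so $A_2Q\rho$ is a multiple of $\gamma$. The vectors $Q\rho$ span the whole space, because symmetric matrices can map a non-zero vector to any vector. Hence $A$ has rank $1$, a contradiction.

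The Bell functions span all binary functions, so any non-zero function of odd arity can be reduced to a non-zero unary one. This proves the first claim. It also shows that every non-zero binary function in $\cC$ is invertible. Modulo scalars, these functions therefore form a compact subgroup of $\mathrm{PGL}_2(\CC)$. Such a group preserves a positive definite Hermitian form up to scaling. As it contains the Pauli matrices, this is the standard form.
\end{proof}

\begin{lemma}\label{lem:arity4}
Every two-qubit operator in $\cC$ either has rank at most $1$, or is a multiple of $g\otimes h$ or $(g\otimes h)\,\mathrm{SWAP}$ for unitary $g,h\in\cC$. In particular, $n\geq6$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:rank} and~\ref{lem:no-unary}, non-zero two-qubit operators in $\cC$ have rank $1$ or $4$. Suppose invertible operators $G_k\in\cC$ converge to one of rank $1$, say $g(x_1,x_2)h(x_3,x_4)$. Both $g$ and $h$ are invertible elements of $\cC$. Let $G_k'$ be the same function as $G_k$, but with rows indexed by $x_1,x_3$. Then $(g\otimes h)^{-1}G_k'\to I$. By rigidity, $G_k'$ is a product for large $k$. This means that $G_k$ has rank $1$, a contradiction.

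Modulo scalars, the invertible two-qubit operators in $\cC$ thus form a compact subsemigroup of $\mathrm{PGL}_4(\CC)$, which is necessarily a group. It contains the Pauli strings, so as before it consists of unitaries. If some function of arity $4$ in $\cC$ were not decomposable, all its flattenings at two arguments would be multiples of unitaries. This contradicts Theorem~\ref{thm:ame}. Hence every function of arity $4$ is a product of two binary functions, and the three possible pairings give the three stated forms.
\end{proof}

The next lemma supplies the second copying gadget.

\begin{lemma}\label{lem:bellcopy}
Every binary function in $\cC$ is a multiple of a Clifford matrix, and $\sum_{a=0}^3\beta_a^{\otimes4}\in\cC$.
\end{lemma}
\begin{proof}
Write the flattening of $f$ at its first two arguments as $A=\sum_a\beta_ag_a^T$. Each $g_a$ is non-zero and lies in $\cC$. By minimality and Lemma~\ref{lem:no-unary}, it is a multiple of a product of unitary binary functions.

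\textbf{Step 1}: \emph{Conjugates and marginals.} For unitary $\gamma$, we have $\eps\gamma\eps^T=(\det\gamma)\bar\gamma$. Hence $\eps^{\otimes(n-2)}g_a=\theta_a\bar g_a$ with $|\theta_a|=1$. Equivalently,
\[
\eps^{\otimes(n-2)}A^T=A^\dagger\Theta,\qquad\text{where }\Theta:=\sum_a\theta_a\beta_a\beta_a^T\text{ is unitary.}
\]
So $AA^\dagger\Theta$ is an invertible operator in $\cC$, and by Lemma~\ref{lem:arity4} it is a multiple of a unitary. The positive definite matrix $AA^\dagger$ is therefore scalar, and we scale $f$ so that $AA^\dagger=I$. Then $\Theta\in\cC$, and $\Theta^{-1}\in\cC$ by Lemma~\ref{lem:arity4}. Thus $A^\dagger\in\cC$, i.e.\ $\bar f\in\cC$. The same argument applies to any two arguments, so all two-qubit marginals of $f$ are maximally mixed.

\textbf{Step 2}: \emph{Symmetries.} The unit vector $\bar g_0=A^\dagger\beta_0$ lies in $\cC$. It is a multiple of a product of unitary binary functions $\gamma_{jk}$, over a perfect matching of $\{3,\dots,n\}$. Call a traceless Hermitian unitary $2\times2$ matrix an \emph{axis}. For an axis $u\in\cC$ and a pair $jk$ of the matching, let
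\[
P=P_{jk}(u):=u\otimes(\gamma_{jk}^{-1}u\gamma_{jk})^T,
\]
acting on qubits $j$ and $k$. This is a traceless Hermitian unitary in $\cC$ that fixes $\bar g_0$. Set $G=G_{jk}(u):=APA^\dagger\in\cC$. Then $G$ is Hermitian and fixes $\beta_0$. Its trace is $\tr(PA^\dagger A)=0$, because the marginal on $j,k$ is maximally mixed.

A Hermitian operator of rank $1$ has non-zero trace. So by Lemma~\ref{lem:arity4}, $G$ is unitary, and $G^2=I$. An involution of the form $(g\otimes h)\,\mathrm{SWAP}$ has $gh=\pm I$ and trace $\pm2$, so $G$ is a product. As it fixes $\beta_0$, it has the form $g\otimes(g^{-1})^T$. As it is a traceless involution, we can write $G=g\otimes g^T$ for an axis $g\in\cC$.

Since $A^\dagger$ is an isometry and $A P A^\dagger$ is unitary, $P$ preserves the range of $A^\dagger$. Therefore
\begin{equation}\label{eq:intertwine}
PA^\dagger=A^\dagger G.
\end{equation}
This has two consequences. Commuting operators $P$ give commuting operators $G$. Also, $G_{jk}(u)=G_{jk}(u')$ implies $P_{jk}(u)=P_{jk}(u')$, because the marginal on $j,k$ has full rank; hence $u=\pm u'$.

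\textbf{Step 3}: \emph{There are only three axes.} As $n\geq6$, the matching contains two distinct pairs $jk$ and $lm$. The operators $G_{lm}(X)$, $G_{lm}(Y)$ and $G_{lm}(Z)$ are distinct and commute. Now $g\otimes g^T$ and $g'\otimes g'^T$ commute if and only if the Bloch vectors of $g$ and $g'$ are parallel or perpendicular. So these three operators correspond to three perpendicular directions. Every $G_{jk}(u)$ commutes with all three, so it equals one of them.

By Step 2, $\cC$ therefore contains only three axes up to sign, namely $X$, $Y$ and $Z$. Conjugation by any non-zero binary function in $\cC$ permutes the axes, which proves the first claim.

\textbf{Step 4}: \emph{The gadget.} For each pair $jk$ of the matching, the operators $G_{jk}(X)$, $G_{jk}(Y)$ and $G_{jk}(Z)$ are $X\otimes X$, $Y\otimes Y^T$ and $Z\otimes Z$ in some order. The $\beta_a$ are their joint eigenvectors, with four distinct patterns of eigenvalues. By \eqref{eq:intertwine}, the vectors $\bar g_a=A^\dagger\beta_a$ are joint eigenvectors of $P_{jk}(X)$, $P_{jk}(Y)$ and $P_{jk}(Z)$, with the same patterns. On qubits $j,k$, the joint eigenspaces of these operators are one-dimensional and mutually orthogonal.

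Grouping all pairs of the matching except one, we can therefore write
\[
f=\sum_a\beta_a\otimes\xi_a\otimes\rho_a,
\]
where $(\xi_a)$ and $(\rho_a)$ are both orthonormal families. Joining $f$ to $\bar f$ along the arguments of $\rho_a$ gives $\sum_a\beta_a\otimes\xi_a\otimes\beta_a\otimes\bar\xi_a$. Take two copies of this function, and join the $\xi$-arguments of each to the $\bar\xi$-arguments of the other. The result is $\sum_a\beta_a^{\otimes4}$.
\end{proof}

\begin{proposition}\label{prop:nopencil}
Under the assumptions of this subsection, $\cC\subseteq\cA$.
\end{proposition}
\begin{proof}
Let $\cD'$ be the set of functions $h$ of variables in $\{0,1,2,3\}$ such that $\cZ$ contains the operator which is diagonal in the Bell basis with entries $h$. Each variable here corresponds to a pair of qubits. The set $\cD'$ is closed under products, fixing a variable and summing out a variable. By Lemma~\ref{lem:powers}, it is also closed under $h\mapsto|h|$ and $h\mapsto1/h$.

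\emph{Every non-negative $h\in\cD'$ is constant on its support.} By Lemmas~\ref{lem:arity4} and~\ref{lem:bellcopy}, the functions of arity $4$ in $\cC$ form a finite union of lines. So $\cZ$ has the same two-qubit operators as $\cC$. Each of these has rank at most $1$ or is a multiple of a unitary, which proves the statement for one variable.

In general, fix the first variable to $c$. By induction, the resulting function, if non-zero, takes a single value $v_c>0$ on $n_c$ inputs. Summing $h$ and $h^2$ over all other variables shows that $n_cv_c$ and $n_cv_c^2$ are both independent of $c$, among those $c$ with $n_c>0$. Hence so is $v_c$.

\emph{Conclusion.} Let $g\in\cZ$ have even arity. Pair its arguments in any way, and let $\tilde g$ be its table of coefficients in the Bell basis. Connect two copies of $g$ by placing the gadget $\sum_a\beta_a^{\otimes4}$ on each pair. This shows that $\tilde g^2\in\cD'$. The Bell basis is real, so $\bar g$ has coefficients $\tilde g\cdot|\tilde g^2|/\tilde g^2$, and hence $\bar g\in\cZ$.

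Now let $g\in\cC$ be a unit vector of arity $k$. Apply the previous paragraph to $g\otimes\bar g$, pairing each argument of $g$ with the corresponding argument of $\bar g$. We find that
\[
P\mapsto|\bra gP\ket g|^2
\]
is in $\cD'$, where $P$ ranges over the Pauli strings. This function is constant on its support and equals $1$ at the identity. By Parseval's identity, its values sum to $2^k$. So $g$ is an eigenvector of $2^k$ Pauli strings, i.e.\ it is a stabiliser state.
\end{proof}

\section{The full dichotomy}\label{s:dichotomy}

\subsection{Main theorem}

We first record the structural result, which needs no assumption on the amplitudes or on the size of $\cF$.

\begin{theorem}\label{thm:structure}
If $\cF$ is not exceptional, then $\cC(\cF)$ is not rigid, and it contains all real Ising gates along some Pauli axis.
\end{theorem}
\begin{proof}
Suppose $\cC(\cF)$ is rigid. If it contains a pencil, it is exceptional by Proposition~\ref{prop:pencil}. Otherwise, it is contained in $\ang{\cT}$ or, by Proposition~\ref{prop:nopencil}, in $\cA$. In each case $\cF$ is exceptional. The second statement is Lemma~\ref{lem:lie}.
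\end{proof}

\begin{theorem}\label{thm:main}
Let $\cF$ be a finite set of non-zero functions with algebraic values. Suppose that
\begin{itemize}[noitemsep]
\item $\cF\subseteq\ang{\cT}$, or
\item $\cF\subseteq\ang{C\circ\cE}$ for some Clifford matrix $C$, or
\item $\cF\subseteq\cA$, or
\item $\cF\subseteq CT\circ\cA$ for some Clifford matrix $C$.
\end{itemize}
Then the probability of any partial transcript of $\fus(\cF)$ can be computed exactly in polynomial time, and transcripts can be sampled in polynomial time with exponentially small error.

In all other cases, fusion computations over $\cF$ simulate real circuits with polynomial overhead and exponentially small error, so they decide exactly the problems in $\BQP$. This universality persists under sufficiently small independent noise on the states, and it holds for arbitrary complex amplitudes.
\end{theorem}
\begin{proof}
The second part combines Theorem~\ref{thm:structure} with Proposition~\ref{prop:universal}. Fusion computations are quantum computations, which gives the upper bound $\BQP$.

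For the first part, we check three facts about each exceptional family: it contains the Bell functions, it is closed under complex conjugation, and its holant problems are tractable. For $\ang{\cT}$ and $\cA$, this is immediate from the definitions and Theorem~\ref{thm:easy}.

For a Clifford matrix $C$ and a Pauli matrix $\sigma$, equation \eqref{eq:eps} shows that $C^{-1}\circ\sigma$, $C^TC$ and $C^{-1}\bar C$ are multiples of Pauli matrices. Moreover, $T\sigma T$ and $T^{-1}\sigma T^{-1}$ are Clifford. This gives the first two facts for $\ang{C\circ\cE}$ and $CT\circ\cA$. For the third, apply the holographic transformation by $M^{-1}$, where $M=C$ or $M=CT$. It replaces each edge by the binary function $M^TM$, which lies in $\cE$ or $\cA$ respectively. So Theorem~\ref{thm:easy} applies again.

A partial transcript determines a gadget $g$ over $\cF$ and the Bell functions, whose dangling edges are the qubits not yet fused. The probability of the transcript is $\|g\|^2$ times an explicit normalising factor. This squared norm is the holant obtained by joining $g$ to its complex conjugate, so it can be computed in polynomial time. The outcomes can then be sampled one at a time from their conditional probabilities.
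\end{proof}

Every non-decomposable ternary function in an exceptional family has GHZ type \cite[Section~4]{Bac21}. So every three-qubit state in the $W$ class is universal, including the example in the introduction.

\subsection{Consequences}

A \emph{pure operation} on qubits is a quantum instrument with a single Kraus operator for each outcome. State preparations, unitary gates and projective measurements are examples. Each Kraus operator is a function of its output and input bits.

\begin{corollary}\label{cor:operations}
Consider a finite set of pure operations with algebraic entries which includes the preparation of a Bell pair and the Bell measurement. Let $\cF$ be the set of their non-zero Kraus operators. If $\cF$ is exceptional, adaptive computations using these operations can be simulated classically in polynomial time. Otherwise, they are universal for $\BQP$.
\end{corollary}
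\begin{proof}
The simulation in Theorem~\ref{thm:main} applies unchanged, since a partial transcript again determines a gadget over $\cF$. Conversely, apply an operation to halves of fresh Bell pairs. Each non-zero Kraus operator occurs with positive probability, and it leaves exactly the corresponding state of $\cF$. So we can carry out any fusion computation over $\cF$.
\end{proof}

The exact complexity of $\hol^b(\cF)$ is covered by \cite{LM26,LMW26}. Those theorems concern exact values. Theorem~\ref{thm:main} also classifies approximation, which \cite{BG20} did under the assumption that all unary functions are available.

\begin{corollary}\label{cor:approx}
Let $\cF$ be a finite set of non-zero functions with algebraic values. If $\cF$ is exceptional, $\hol^b(\cF)$ can be solved exactly in polynomial time. Otherwise, unless the polynomial hierarchy collapses, its modulus cannot be approximated within a factor of $2$ in randomised polynomial time, even with an oracle in the polynomial hierarchy.
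\end{corollary}
\begin{proof}
The first statement was shown in the proof of Theorem~\ref{thm:main}. For the second, take a language in $\mathsf{PP}=\mathsf{PostBQP}$ \cite{Aar05}. There are polynomial-size real circuits which, conditioned on an event of probability at least $2^{-\mathrm{poly}}$, decide it with error below $1/1000$. Simulate them by fusion, with error much smaller than that probability. At the end, fuse all remaining qubits, first preparing one more state of odd arity if their number is odd.

The probability of each transcript is now an explicit multiple of the squared modulus of a holant. Suppose the approximation algorithm exists. After amplification, a single random string makes it correct on all transcripts with high probability. Stockmeyer's approximate counting \cite{Sto83} then estimates, within a factor of $5$, the probabilities of the conditioning event occurring together with each of the two answers. This decides the language within a fixed level of the polynomial hierarchy, which then collapses by Toda's theorem \cite{Toda91}.
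\end{proof}

\subsection{Why Bell measurements on qubits?}

The proof relies throughout on the antisymmetric Bell state $\eps$, which lets gadgets invert binary functions. Without such an outcome, weak entanglement need not be amplifiable at all. The following argument uses the idea of generalised separability, as in \cite{AGJTV24}.

\begin{proposition}\label{prop:qudits}
Fix an orthonormal basis of $\CC^d\otimes\CC^d$ that contains no antisymmetric vector. For every $n$, there is a non-empty open set of pure $n$-party states such that fusion in this basis, using any finite subset of these states, can be sampled classically in polynomial time. Here the basis and the states are assumed to have efficiently computable entries.
\end{proposition}
\begin{proof}
For each basis vector $m$, the polynomial $v\mapsto\langle m|v\otimes v\rangle$ is non-zero. Choose a unit vector $v$ at which none of these polynomials vanishes. Take Hermitian matrices $B_1,\dots,B_{d^2}$ of trace one, with Gaussian rational entries, that form a simplex with $vv^\dagger$ in its interior. Choose them so close to $vv^\dagger$ that $\bra mB_j\otimes B_k\ket m>0$ for all $m,j,k$.

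The $n$-fold tensor products of the $B_j$ form a basis of the Hermitian operators. In this basis $(vv^\dagger)^{\otimes n}$ has positive coefficients, so all nearby states do too, and the coefficients sum to one. For each prepared state, sample a tuple of indices from this distribution. When systems with indices $j$ and $k$ are fused, output $m$ with probability $\bra mB_j\otimes B_k\ket m$. By linearity, this reproduces the distribution of transcripts.
\end{proof}

Antisymmetric matrices of odd size are singular, so the proposition covers every maximally entangled basis in odd dimension. In those dimensions, the simulable states cannot be confined to a finite list of proper algebraic families, as they are in Theorem~\ref{thm:main}. Our theorem does not cover other qubit bases that contain $\eps$, such as the partial Bell measurement of linear optics \cite{BR05}, nor does it classify mixed states far from the pure ones.

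\end{document}
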